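\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}{Remark}
\newtheorem{Exm}{Example}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\adom}{\mathrm{adom}}
\newcommand{\BRA}{\mathcal{BRA}}
\newcommand{\BRC}{\mathcal{BRC}}
\newcommand{\RA}{\mathcal{RA}}
\newcommand{\RC}{\mathcal{RC}}

\title{Codd's Theorem over Arbitrary Commutative Semirings,\\ with and without Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Badia, Kolaitis, and Noguera proved that relational algebra with division and relational calculus are equivalent over positive semirings with monus. They asked whether other difference operations can be used, and over which semirings division can be dropped. We prove the equivalence for every commutative semiring and every difference operation, with a slightly amended division. For semirings with monus, we then show that division can be dropped only if an identity $x^{m+1}=x^m$ holds. This condition is also sufficient when multiplication distributes over monus. We give an exact criterion for all semirings whose natural order has finite width, which include the finite and the totally ordered ones. Finally, we prove that no criterion of the same logical form, nor of a considerably more general form, is correct for all semirings with monus.
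\end{abstract}

\section{Introduction}

\noindent{\bf Background and Motivation}~
By Codd's Theorem~\cite{Codd}, five operations on relations (union, difference, Cartesian product, selection, and projection) express exactly the domain independent queries of first-order logic. Badia, Kolaitis, and Noguera~\cite{BKN} carried this result over to the semiring-annotated databases of~\cite{GKT}. Following~\cite{GP}, they interpret difference by the \emph{monus} of a naturally ordered semiring. They also add a \emph{support} operation. Their first equivalence is between the resulting basic algebra $\BRA$ and the calculus $\BRC$ without universal quantifiers. Their second, stated for positive semirings, is between the algebra $\RA$ with division and the full calculus $\RC$.

Over the Boolean semiring, division is a derived operation and the four languages coincide. It is shown in~\cite{BKN} that this fails for bags (and, in the published version, for the tropical semiring). That paper ends with two questions. Is there a structural characterization of the semirings over which $\BRA$ expresses division? Does Codd's Theorem survive other choices of difference, such as those surveyed in~\cite{Suciu}? We address both.

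Two other works are related to ours. Vaverka and Vychodil~\cite{VV} argue that division is a primitive operation in a different model, based on residuated lattices. Sen et al.~\cite{Sen} relate counting conditions to self-joins over absorptive semirings in which multiplication distributes over monus.

\smallskip
\noindent{\bf Analysis of Choices}~
We ask of a difference operation only that $0-0=0$, $1-0=1$, and $1-1=0$. This covers monus as well as subtraction in rings, which underlies the $\mathbb Z$-relations of~\cite{GIT}.

We amend the division of~\cite{BKN} in two places.\footnote{Definitions and statement numbers from~\cite{BKN} refer to the arXiv version.} First, to keep the quotient finite, that definition tests whether a certain sum is non-zero. We test whether some summand is non-zero, which is the same thing in every semiring with monus. Second, we allow the two arguments to have equal arity. Without this change, Theorem~3 of~\cite{BKN} fails for sentences (Remark~\ref{rmk:sentences}). Neither change affects which semirings with monus can do without division.

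We must also say what counts as a structural property. Many algebraic conditions have the form
\begin{equation}\label{eq:form}
\bigwedge_{k\geq 1}\ \forall {\bf x}_k\ \bigvee_{l\geq 1}\sigma_{k,l}({\bf x}_k),
\end{equation}
where the ${\bf x}_k$ are finite tuples of variables and the $\sigma_{k,l}$ are first-order formulas. Examples are satisfying all the axioms in a list, satisfying at least one axiom in a list, omitting some finite configuration from a list, having only elements of finite order, and being locally finite.

\smallskip
\noindent{\bf Contributions}~
We first remove the hypotheses from the equivalences of~\cite{BKN}. The languages $\RA$ and $\RC$ are equivalent over every commutative semiring with difference and support, while $\BRA$ and $\BRC$ are equivalent exactly in characteristic zero (Theorem~\ref{thm:codd}). The translations follow those of~\cite{BKN}.

Most of the paper concerns the stronger, classical statement that $\BRA$ is equivalent to $\RC$. For a semiring $\K$ with monus, we prove the following.
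\begin{itemize}
\item The statement implies that $\K$ satisfies $x^{m+1}=x^m$ for some $m$ (Theorem~\ref{thm:aperiodic}). This covers the bag and tropical semirings, and also the provenance polynomials and the Viterbi and \L ukasiewicz semirings.
\item The converse holds if multiplication distributes over monus (Theorem~\ref{thm:distributive}).
\item If the natural order has finite width, the statement holds exactly when long products always have a redundant factor and short products can be built from symmetric sums (Theorem~\ref{thm:width}). For finite $\K$, this is decidable.
\item No condition of the form~\eqref{eq:form} characterizes the statement, even among positive semirings with $1+1=1$ and $x^3=x^2$ (Theorem~\ref{thm:nocriterion}).
\end{itemize}
Thus the characterization asked for in~\cite{BKN} exists on large classes of semirings, and in the sense of~\eqref{eq:form} it does not exist in general.

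\section{Semirings with Difference and Support}

All semirings are commutative and satisfy $0\neq 1$. For an integer $n\geq 0$, we write $na$ for the sum of $n$ copies of $a$. A semiring has \emph{characteristic zero} if $n1\neq 0$ for all $n\geq 1$. It is \emph{positive} if sums and products of non-zero elements are non-zero.

\begin{Def}[Difference and support]
A \emph{semiring with difference and support} is an expansion $\K=(K,+,\cdot,-,\s,0,1)$ of a semiring such that $0-0=1-1=0$, $1-0=1$, $\s(0)=0$, and $\s(a)=1$ for $a\neq 0$.
\end{Def}

\begin{Def}[Monus]
Write $a\preceq b$ if $a+c=b$ for some $c$. The difference is a \emph{monus} if $\preceq$ is a partial order, called the \emph{natural order}, and $a-b\preceq c$ is equivalent to $a\preceq b+c$ for all $a,b,c$.
\end{Def}

In a semiring with monus, addition and multiplication are monotone, $a-b\preceq a$, and $a-b=0$ exactly when $a\preceq b$. Since $0$ is the least element, a sum is zero only if all its summands are. In particular, the characteristic is zero.

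\section{Codd's Theorem for Arbitrary Commutative Semirings}

\subsection{Relational Algebra and Relational Calculus}

Fix a countably infinite domain $D$. An $n$-ary \emph{$\K$-relation} is a function $D^n\to K$ that is non-zero on finitely many tuples, which form its support. A schema is a finite list of relation symbols of positive arity, and a \emph{$\K$-database} $\I$ interprets them by $\K$-relations. The \emph{active domain} $\adom(\I)$ consists of the elements that occur in the supports. As in~\cite{BKN}, it is assumed to be non-empty.

Expressions of $\BRA$ are built from the relation symbols by six operations. Union, difference, and $\supp$ apply $+$, $-$, and $\s$ pointwise. The Cartesian product is $(R\times S)({\bf a},{\bf b})=R({\bf a})S({\bf b})$. A projection keeps a possibly empty list of distinct columns, in any order, and sums over the others. A selection sets to $0$ the tuples that violate a given Boolean combination of equalities between columns. The language $\RA$ has one more operation.

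\begin{Def}[Division]
Let $R$ and $S$ have arities $n_1\geq n_2$, and let ${\bf a}\in D^{n_1-n_2}$. If $R({\bf a},{\bf b})=0$ for all ${\bf b}$, then $(R\div S)({\bf a})=0$. Otherwise,
\[(R\div S)({\bf a})=\prod_{{\bf b}\,:\,S({\bf b})\neq 0}R({\bf a},{\bf b}).\]
\end{Def}

Formulas of $\BRC$ are built from relational atoms and equalities by $\vee$, $\wedge$, $\ominus$ (``but not''), $\nabla$, and $\exists$. The language $\RC$ also has $\forall$. A formula is evaluated over a finite universe $B\supseteq\adom(\I)$. Equalities have value $0$ or $1$, the four connectives denote $+,\cdot,-,\s$, and $\exists$ and $\forall$ denote the sum and the product over $B$. A formula with a list of $n$ free variables thus defines a function on $B^n$, which we extend by $0$ to a $\K$-relation. The formula is \emph{domain independent} if this relation never depends on $B$. The query \emph{defined} by a formula is obtained by taking $B=\adom(\I)$.

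\subsection{Relational Algebra vs.\ Relational Calculus}

We write $R\cap S$ for the pointwise product of two relations of equal arity. It is expressible by a Cartesian product, a selection, and a projection.

\begin{Pro}\label{pro:adom}
For every schema, some $\RA$-expression $E_{\adom}$ defines the characteristic function of the active domain. In characteristic zero, it can be chosen in $\BRA$.
\end{Pro}

\begin{proof}
The ordinary union of two $\{0,1\}$-valued relations $P,Q$ is $P\cup(Q\setminus(P\cap Q))$. Since columns can be permuted, it suffices to define the set of elements in the first column of a relation $R$ of arity $r$. For $r=1$, take $\supp(R)$. For $r>1$, let $P=\supp(\pi_{2,\ldots,r}(R))$ and divide $R$ by the empty relation $P\setminus P$. In characteristic zero, $\supp(\pi_1(\supp(R)))$ can be used instead.
\end{proof}

\begin{Thm}\label{thm:codd}
Let $\K$ be any semiring with difference and support. For every schema and every query $q$ of arity $n\geq 0$, the following statements are equivalent:
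\begin{enumerate}
\item $q$ is defined by an $\RA$-expression.
\item $q$ is defined by a domain independent $\RC$-formula.
\item $q$ is defined by an $\RC$-formula.
\end{enumerate}
The same equivalences hold for $\BRA$ and $\BRC$, over all schemas, if and only if $\K$ has characteristic zero.
\end{Thm}

\begin{proof}
The implication $(2)\implies(3)$ is trivial.

$(1)\implies(2)$: Let $\mathbf 1$ be the sentence $\forall z(z=z)$ or, in characteristic zero, $\nabla\exists z(z=z)$. Its value is always $1$. For a $\{0,1\}$-valued formula $\alpha$, put $\neg\alpha=\mathbf 1\ominus\alpha$. With $\neg$ and $\wedge$, every selection condition becomes a $\{0,1\}$-valued formula.

By induction on an expression $E$, the support of $E^\I$ consists of tuples from $\adom(\I)$, and some formula defines $E^\I$ over every finite $B\supseteq\adom(\I)$. Relation symbols become atoms. Union, difference, and support become $\vee$, $\ominus$, and $\nabla$. A Cartesian product becomes a conjunction on disjoint variables, a projection becomes a block of existential quantifiers, and a selection becomes a conjunction with its condition. If $\varphi_1({\bf y},{\bf z})$ and $\varphi_2({\bf z})$ translate $E_1$ and $E_2$, then $E_1\div E_2$ is translated by
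\[(\neg\forall{\bf z}\,\neg\nabla\varphi_1)\ \wedge\ \forall{\bf z}\,\big(\neg\nabla\varphi_2\vee(\nabla\varphi_2\wedge\varphi_1)\big).\]
Indeed, the first conjunct tests whether $\varphi_1$ is non-zero for some ${\bf z}$. In the second, a tuple ${\bf z}$ contributes the factor $\varphi_1$ if $\varphi_2$ is non-zero, and the factor $1$ otherwise.

$(3)\implies(1)$: We use induction on the formula. A relational atom is translated by a selection and a projection, which account for repeated variables. The atom $y=y$ becomes $E_{\adom}$, and $y=z$ becomes a selection on $E_{\adom}\times E_{\adom}$. For a binary connective, we first give both translations the same list of variables, by multiplying with copies of $E_{\adom}$ and permuting columns. Then $\vee,\ominus,\wedge,\nabla$ become $\cup,\setminus,\cap,\supp$. Values outside the active domain remain $0$, because $0-0=0$. An existential quantifier becomes a projection. If $E$ translates $\psi$ and $y$ is its last column, then $E\div E_{\adom}$ translates $\forall y\,\psi$. The first clause in the definition of division does no harm here, since a non-empty product of zeros is zero.

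In characteristic zero, these translations introduce $\forall$ only for $\div$, and $\div$ only for $\forall$. This gives the equivalences for $\BRA$ and $\BRC$.

Finally, suppose that $m1=0$ with $m\geq 1$. Take disjoint sets $U,W$ of size $m$, and let $\I$ consist of the characteristic function of $U\times W$. We claim that, for every $\BRA$-expression $E$, each tuple in the support of $E^\I$ meets both $U$ and $W$. The only non-trivial inductive step is summing out one column of an expression $F$. If ${\bf a}$ misses $U$, say, then by induction the resulting value is $\sum_{u\in U}F^\I({\bf a},u)$. The $m$ summands are equal, since the permutations of $U$ are automorphisms of $\I$ that fix ${\bf a}$. Hence the sum is $0$, which proves the claim. So every unary $\BRA$-expression is empty on $\I$, whereas the query defined by $y=y$ is not.
\end{proof}

\begin{Rmk}[Necessity of Equal Arities]\label{rmk:sentences}
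If division is restricted to $n_1>n_2$, then $\forall y\,R(y)$ is not expressible over the bag semiring. Let $R$ have $p$ elements of multiplicity $c$, where $p$ is prime. A cyclic group of order $p$ acts by automorphisms, and freely on non-empty tuples from the active domain. So the empty projection of any expression of positive arity is divisible by $p$. Under the restriction, a $0$-ary expression $E$ is built from such projections by $+,\cdot,-,\s$. By induction, its value is congruent modulo $p$ to an integer of absolute value at most $C$, where $C$ depends only on $E$. But $\forall y\,R(y)$ has value $c^p\equiv c$, and we may take $c=C+1$ and $p>2C+1$.
\end{Rmk}

\section{Codd's Theorem without Division}

From now on, $\K$ is a semiring with monus and support. We say that $\K$ \emph{eliminates division} if, for $R$ binary and $S$ unary, some $\BRA$-expression defines $R\div S$ on all $\K$-databases.

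\subsection{Products of Families}

A \emph{family} is a sequence $(x_j)_{j\in J}$ in $K$, with $J$ finite and non-empty. We view it as a structure with universe $J$ and one unary relation $T(j)=x_j$. For $S\subseteq J$, we write $x_S=\prod_{j\in S}x_j$.

\begin{Pro}\label{pro:product}
The following statements are equivalent:
\begin{enumerate}
\item $\K$ eliminates division.
\item Some $\BRC$-sentence has value $x_J$ on every family $(x_j)_{j\in J}$.
\item Over every schema, $\BRA$, $\RA$, $\BRC$, and $\RC$ define the same queries.
\end{enumerate}
\end{Pro}

\begin{proof}
Assume (1). By Theorem~\ref{thm:codd}, a $\BRC$-formula $\delta(w)$ defines $R\div S$. Given a family, add a new element $a$ to $J$. Put $R(a,j)=x_j$ and $S(j)=1$ for $j\in J$, and let all other values be $0$. The evaluation of $\delta(a)$ over $J\cup\{a\}$ is simulated by a sentence $\delta'$ over $J$: replace each $\exists y\,\psi(y)$ by $(\exists y\,\psi(y))\vee\psi(a)$, and then replace the atoms by $T(y)$, equalities, $0$, or $1$, as appropriate. If some $x_j\neq 0$, then $J\cup\{a\}$ is the active domain and $\delta'$ has value $x_J$. Hence $\delta'\wedge\nabla\exists y\,T(y)$ witnesses (2).

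Assume (2). Substituting formulas for $T$ removes all universal quantifiers from any $\RC$-formula, so Theorem~\ref{thm:codd} gives (3). Clearly, (3) implies (1).
\end{proof}

On families indexed by $\{1,\ldots,n\}$, a $\BRC$-sentence $\varphi$ unfolds to a term $\varphi_n$ in the operations of $\K$. Therefore
\begin{equation}\label{eq:general}
\K\text{ eliminates division}\iff \K\models\bigvee_{\varphi}\ \bigwedge_{n\geq 1}\ \forall x_1\ldots\forall x_n\,(\varphi_n=x_1\cdots x_n).
\end{equation}

We call a quantity \emph{definable} if it is the value of a fixed $\BRC$-formula on the family at hand, and we call a $\{0,1\}$-valued formula a \emph{test}. Tests are closed under Boolean connectives and, by means of $\nabla\exists$, under ordinary quantification over $J$. Comparisons of definable quantities are tests, since $\s(a-b)=0$ exactly when $a\preceq b$. Multiplying by tests, we can sum over definable sets of indices and make definitions by cases, as one does with the discriminator in universal algebra. We use these facts freely.

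\subsection{Aperiodicity}

The first step of the next proof adapts the growth argument of~\cite[Theorem~2]{BKN}.

\begin{Thm}\label{thm:aperiodic}
If $\K$ eliminates division, then there are $k,m\geq 1$ such that $(k+1)1=k1$ and $x^{m+1}=x^m$ for all $x\in K$.
\end{Thm}

\begin{proof}
Let $\varphi$ define the product. Consider $n$ copies of $1+1$. By monotonicity and $a-b\preceq a$, every formula has values $\preceq(n+1)^c\,1$ on this family, where $c$ depends only on the formula. Take the $c$ for $\varphi$, and choose $n$ such that $k=(n+1)^c<2^n$. Then $(k+1)1\preceq 2^n1\preceq k1$, so $(k+1)1=k1$. Thus $lb=kb$ for all $l\geq k$ and $b\in K$.

Let $r$ be the number of variables in $\varphi$, and consider $n\geq k+r$ copies of any $a\in K$. We claim that the value of a subformula depends only on $a$ and on the equalities among the assigned indices, and not on $n$. Only the step for $\exists y\,\psi$ needs an argument. Let $d\leq r$ be the number of indices already assigned. By induction, their contribution does not depend on $n$, and each other index contributes the same value $b$, which does not depend on $n$ either. Since $(n-d)b=kb$, the claim follows. Applied to $\varphi$, it gives $a^{k+r}=a^{k+r+1}$.
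\end{proof}

\begin{Exm}
The bag semiring, $\mathbb N[X]$, the tropical semirings, the Viterbi semiring $([0,1],\max,\cdot)$, and the \L ukasiewicz semiring satisfy no identity $x^{m+1}=x^m$. So none of them eliminates division. Among the semirings in which non-zero factors can be cancelled, only the Boolean semiring does.
\end{Exm}

The converse of Theorem~\ref{thm:aperiodic} holds under the distributive law studied in~\cite{ADT}. Formula~\eqref{eq:worlds} below has the same shape as the possible-world annotations of~\cite{Sen}.

\begin{Thm}\label{thm:distributive}
Suppose that $\K$ satisfies $a(b-c)=ab-ac$. Then $\K$ eliminates division if and only if it satisfies $x^{m+1}=x^m$ for some $m\geq 1$.
\end{Thm}

\begin{proof}
Only sufficiency remains. For $x\in K$, put $w=(1+x)^m$. Then $w((1+x)-1)=w-w=0$. Since $1\preceq w$, we get $(1+x)-1=0$, that is, $1+x=1$. So $1$ is the greatest element and addition is idempotent.

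Given a family, put $e_j=x_j^m$, $f_j=1-e_j$, and $u_j=x_jf_j$. Then
\[e_jf_j=e_j-e_j^2=0,\qquad e_j+f_j=1,\qquad x_j=e_j+u_j,\qquad u_j^m=0.\]
The sum $u=\sum_j u_j$ is nilpotent, so the identity $u^{m+1}=u^m$ forces $u^m=0$. Hence $u_S=\prod_{j\in S}u_j$ vanishes whenever $|S|\geq m$.

For $S\subseteq J$, let $e=\prod_{j\notin S}e_j$ and $f=\sum_{j\notin S}f_j$. Then $ef=0$, and $1=\prod_{j\notin S}(e_j+f_j)\preceq e+f$. The latter gives $1-f\preceq e$. The former gives $e\preceq e(f+(1-f))\preceq 1-f$. So $e=1-f$, and expanding $\prod_j(e_j+u_j)$ yields
\begin{equation}\label{eq:worlds}
x_J=\sum_{|S|<m}u_S\cdot\Big(1-\sum_{j\notin S}f_j\Big).
\end{equation}
As addition is idempotent, the sum over sets $S$ can be replaced by a sum over tuples of distinct indices. Thus $x_J$ is definable.
\end{proof}

\subsection{Semirings of Finite Width}

In general there are two further obstacles. A long product may depend on all its factors. Also, a short product may be undefinable because summing over the orderings of its factors produces only a multiple of it.

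\begin{Def}[Width and breadth]
$\K$ has \emph{finite width} if the antichains of its natural order have bounded size. It has \emph{breadth at most $k$} if every product of $k+1$ factors has a factor that can be deleted without changing the product.
\end{Def}

\begin{Def}[Traces]
Fix $n\geq 1$. For $j=n,n-1,\ldots,0$, let $\mathcal T_{n,j}$ be the set of functions $K^n\to K$ generated under $+,\cdot,-,\s$ by $0,1,x_1,\ldots,x_j$ and, if $j<n$, by the \emph{traces}
\[\sum_{l=j+1}^n f^{(l)}\qquad(f\in\mathcal T_{n,j+1}).\]
Here $f^{(l)}$ is $f$ with the arguments $x_{j+1}$ and $x_l$ exchanged. Condition $(\mathrm T_n)$ states that $x_1\cdots x_n\in\mathcal T_{n,0}$.
\end{Def}

Setting all arguments equal, we see that $(\mathrm T_n)$ implies an identity
\begin{equation}\label{eq:power}
x^n=t\big(n\,t_1(x),\ldots,n\,t_r(x)\big)
\end{equation}
for some terms $t,t_1,\ldots,t_r$.

\begin{Lem}\label{lem:trace}
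Condition $(\mathrm T_n)$ holds if and only if some $\BRC$-sentence defines the product of all families of size $n$.
\end{Lem}

\begin{proof}
We show that $\mathcal T_{n,j}$ consists of the functions defined over $\{1,\ldots,n\}$ by formulas with parameters in $\{1,\ldots,j\}$. If $\psi(1,\ldots,j,j+1)$ defines $f$, then $\psi(1,\ldots,j,l)$ defines $f^{(l)}$ for $l>j$. So the trace of $f$ is the sum of $\psi(1,\ldots,j,y)$ over $y\notin\{1,\ldots,j\}$. This gives one inclusion by downward induction on $j$. The other follows by induction on formulas, for all $j$ at once, since $\exists y\,\psi$ is the sum of the $j$ instances $y=1,\ldots,j$ and, if $j<n$, of one trace.
\end{proof}

\begin{Lem}\label{lem:absorb}
If $\K$ satisfies $x^{m+1}=x^m$, then $abc=a$ implies $ab=a$.
\end{Lem}

\begin{proof}
We have $a=ab^mc^m$, so $ab=ab^{m+1}c^m=a$.
\end{proof}

\begin{Thm}\label{thm:width}
Let $\K$ have finite width. The following statements are equivalent:
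\begin{enumerate}
\item $\K$ eliminates division.
\item For some $k\geq 1$, the breadth of $\K$ is at most $k$, $(k+1)1=k1$, and $(\mathrm T_n)$ holds for all $n\leq k$.
\end{enumerate}
The implication $(2)\implies(1)$ holds without the assumption on the width.
\end{Thm}

\begin{proof}
$(2)\implies(1)$: The bound on the breadth gives $x^{k+1}=x^k$. Call $S\subseteq J$ a \emph{core} of a family if $1\leq|S|\leq k$ and $x_Sx_j=x_S$ for all $j\notin S$. Every core satisfies $x_S=x_J$. By deleting factors, we find a set $S$ with $1\leq|S|\leq k$ and $x_S=x_J$, and Lemma~\ref{lem:absorb} shows that it is a core.

Whether a tuple enumerates a core is a test. Hence so is membership in
\[Y=\{j\in J: x_Jx_j\neq x_J\}.\]
This set is contained in every core, so $|Y|\leq k$. Relativizing the sentences of Lemma~\ref{lem:trace} to $Y$, and distinguishing cases according to $|Y|$, we see that $x_Y$ is definable.

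Put $x'_j=1$ for $j\in Y$ and $x'_j=x_j^k$ for $j\notin Y$. This is a definable family, its product $e$ satisfies $e^2=e$, and
\[x_Y\,e=x_J\prod_{j\notin Y}x_j^{k-1}=x_J.\]
It remains to define $e$. For a unary term $t'$, sum $k\,t'(x'_S)$ over all tuples of distinct indices that enumerate a core $S$ of the new family. The result is a positive multiple of $k\,t'(e)$, so it equals $k\,t'(e)$. Thus $k\,t'(e)$ is definable for every $t'$. By~\eqref{eq:power} with $n=k$, so is $e^k=e$.

$(1)\implies(2)$: Take $k$ and $m$ from Theorem~\ref{thm:aperiodic}. By Lemma~\ref{lem:trace}, every $(\mathrm T_n)$ holds. Since $k$ may be increased, it suffices to show that the breadth is finite.

Let $w$ bound the size of antichains. Every finite sum in $\K$ equals a subsum with at most $wk$ summands. Indeed, by Dilworth's theorem~\cite{Dil}, the summands can be split into at most $w$ chains. Within a chain, the sum $b$ of the $k$ largest summands satisfies $ka\preceq b$ for each remaining summand $a$. Writing $b=ka+c$, we get $b+a=b$.

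By induction, it follows that each formula has a finite set of terms such that each of its values, on any family, is one of these terms evaluated at members of the family. Apply this to the sentence defining the product, evaluated on subfamilies. We obtain constants $C,r$ such that, for every family of size $n$, the products $x_S$ with $S\neq\emptyset$ take at most $Cn^r$ values.

Suppose that the breadth is infinite. Then for every $n$ there is a family of size $n$ from whose product no factor can be deleted. Put $d=r+1$. For large $n$, more than $d!\,m^d$ of the $\binom nd$ sets of size $d$ have the same product. By the sunflower lemma~\cite{ER}, among that many $d$-element sets there are $m+1$ of the form $Z\cup P_0,\ldots,Z\cup P_m$, where $Z,P_0,\ldots,P_m$ are pairwise disjoint and the $P_i$ are non-empty. Since $x_Zx_{P_i}=x_Zx_{P_0}$ for all $i$,
\[x_Zx_{P_0}x_{P_1}\cdots x_{P_m}=x_Zx_{P_0}^{m+1}=x_Zx_{P_0}^{m}=x_Zx_{P_1}\cdots x_{P_m}.\]
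By Lemma~\ref{lem:absorb}, the last product absorbs $x_j$ for any $j\in P_0$. So this factor can be deleted from $x_J$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:width}
\begin{enumerate}
\item If $\K$ has finite width and $1+1=1$, then $\K$ eliminates division if and only if its breadth is finite.
\item If $\K$ is totally ordered, then each condition $(\mathrm T_n)$ in Theorem~\ref{thm:width} may be replaced by the existence of a one-variable identity~\eqref{eq:power}.
\item If $\K$ is finite with $k$ elements, then it eliminates division if and only if it satisfies $x^{k+1}=x^k$ and $(\mathrm T_1),\ldots,(\mathrm T_k)$. This is decidable. If $1+1=1$, the identity $x^{k+1}=x^k$ alone suffices.
\end{enumerate}
\end{Cor}

\begin{proof}
If $1+1=1$, then a product of $n$ factors equals the sum of this product over all orderings of the indices. So every $(\mathrm T_n)$ holds, which proves the first part.

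For the second part, group the indices of a family of size at most $k$ by their values. Membership in the group with the $i$-th smallest value is a test. If a group has $n$ indices and value $a$, then $n\,t_l(a)$ is the sum of $t_l(x_j)$ over the group. So $a^n$ is definable by~\eqref{eq:power}, and we multiply the results for the at most $k$ groups.

For the third part, note that $(k+1)1=k1$, and that any identity $x^{m+1}=x^m$ implies $x^{k+1}=x^k$. Under this identity the breadth is at most $k$: two of the $k+1$ initial subproducts of $x_1\cdots x_{k+1}$ coincide, and Lemma~\ref{lem:absorb} applies. The sets $\mathcal T_{n,j}$ are finite and can be computed from their definition.
\end{proof}

\begin{Exm}
Division is eliminated by the fuzzy semiring and by every finite distributive lattice (Corollary~\ref{cor:width}), and by every Boolean algebra (Theorem~\ref{thm:distributive}).
\end{Exm}

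Both obstacles occur among totally ordered semirings that satisfy the conclusion of Theorem~\ref{thm:aperiodic}.

\begin{Exm}[Infinite breadth]
Order the finitely supported sequences of natural numbers lexicographically. Identify two sequences if they agree before some position at which both are at least $2$. This is a congruence for addition, and its classes are intervals. Take addition of classes as the product and minimum as the sum, and adjoin a zero. The resulting semiring has a monus and satisfies $1+1=1$ and $x^3=x^2$. No factor can be deleted from a product of distinct unit vectors, so division is not eliminated.
\end{Exm}

\begin{Exm}[Failure of $(\mathrm T_2)$]
Consider the chain $0\prec a^2\prec 2a^2\prec a\prec 2a\prec 1\prec 2$, where $a^3=0$, coefficients are truncated at $2$, and lower powers of $a$ absorb higher powers in sums. It satisfies $x^4=x^3$ and has finite breadth. The set $\{0,2a^2,2a,1,2\}$ is closed under all operations and contains $2b$ for every $b$, but it does not contain $a^2$. So~\eqref{eq:power} fails for $n=2$, and division is not eliminated.
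\end{Exm}

\section{The Limits of Structural Characterizations}

The criteria in Theorems~\ref{thm:distributive} and~\ref{thm:width} say that $\K$ satisfies at least one first-order sentence from a list. The general description~\eqref{eq:general} is a disjunction of infinite conjunctions. We now show that this alternation can be neither removed nor reversed. Let $\mathcal P$ be the class of positive semirings with monus and support that satisfy $1+1=1$ and $x^3=x^2$. It is first-order axiomatizable.

\begin{Thm}\label{thm:nocriterion}
There is no condition of the form~\eqref{eq:form}, in the language $\{+,\cdot,-,\s,0,1\}$, that holds in exactly those members of $\mathcal P$ that eliminate division.
\end{Thm}

We construct finite semirings in which computing a product amounts to computing a parity. They contain codes for small matchings. With these codes, one fixed sentence can compute the parity for small families, but not for large ones.

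\subsection{Semirings that Compute Parity}

Fix pairwise disjoint finite sets $V_0,V_1,\ldots$ of vertices, called \emph{blocks}. Let $|V_0|=1$; the sizes $n_i=|V_i|$ for $i\geq 1$ will be chosen later. Two vertices \emph{conflict} if they are equal or lie in different blocks. Let $\Gamma_i$ be the set of graphs on $V_i$ with at most $i$ edges. We identify a graph with its set of edges, so the empty graph $o$ belongs to every $\Gamma_i$.

Let $A$ be a finite set of positive integers, and let $V$ and $\Gamma$ be the unions of the $V_i$ and of the $\Gamma_i$ over $i\in A\cup\{0\}$. The \emph{points} are a symbol $\iota$, the \emph{labelled vertices} $(v,a)\in V\times\mathbb Z_2$, and the graphs in $\Gamma$. Let $\top$ be the set of all points other than $\iota$. We define a commutative product of points, whose values are sets of points:
\begin{gather*}
\iota\circ p=\{p\},\qquad g\circ g'=\{o\},\qquad g\circ(v,a)=\{g,o\},\\
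(u,a)\circ(v,b)=\begin{cases}\top&\text{if $u,v$ conflict,}\\
\{(u,a+b),(v,a+b),o\}\cup\{g\in\Gamma:\{u,v\}\in g\}&\text{otherwise.}\end{cases}
\end{gather*}
Let $\K[A]$ consist of all sets of points, with union as sum, $xy=\bigcup_{p\in x,\,p'\in y}p\circ p'$, $0=\emptyset$, and $1=\{\iota\}$.

\begin{Lem}\label{lem:points}
$\K[A]$ belongs to $\mathcal P$, with set difference as monus. The product of a list of at least two points from $\top$ is
\begin{enumerate}
\item $\{o\}$, if at least two entries are graphs;
\item $\{g,o\}$, if exactly one entry $g$ is a graph;
\item $\top$, if no entry is a graph and two entries have conflicting vertices;
\item otherwise, for entries $(v_j,a_j)$, the set consisting of $o$, all $(v_j,\sum_l a_l)$, and all graphs with an edge between two of the $v_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first prove the description for products bracketed from the left, by induction on the length. Multiplication by a further graph $g'$ gives $\{o\}$ in cases 1 and 2, and $\{g',o\}$ in cases 3 and 4. Multiplication by a further $(v,a)$ preserves the sets in cases 1--3; in case 3, this is because $(v,0)\in\top$. In case 4, it gives $\top$ if $v$ conflicts with some $v_j$, and otherwise it gives the set described for the longer list. The description does not depend on the order of the list, so the commutative product is associative.

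Distributivity, positivity, and the form of the monus are immediate. If $x$ contains a labelled vertex, then $x^2=x^3=\top\cup(x\cap\{\iota\})$. If $x$ contains a graph but no labelled vertex, then both powers equal $x\cup\{o\}$ or both equal $\{o\}$, according to whether $\iota\in x$. The remaining elements are $0$ and $1$.
\end{proof}

\begin{Lem}\label{lem:upper}
For every $r\geq 1$ there is a $\BRC$-sentence $\rho_r$ with the following property. If each $i\in A$ satisfies $n_i\leq r$ or $n\leq 2i$, then $\rho_r$ defines the product of all families of size $n$ in $\K[A]$.
\end{Lem}

\begin{proof}
For distinct $j,j'\in J$, put
\[h(j,j')=(x_j-x_jx_{j'})\,(x_{j'}-x_jx_{j'}).\]
Call $N\subseteq J$ \emph{certified} if $|N|$ is even and at most $r$, or if there is a point $p$ such that the pairs $\{j,j'\}\subseteq N$ with $p\in h(j,j')$ form a perfect matching of $N$. A certified set has even size.

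For a definable set $N$, being certified is a test. Indeed, for $N\neq\emptyset$, put $H_j=\sum_{j'\in N\setminus\{j\}}h(j,j')$ and $H=\sum_{j\in N}H_j$. The points $p$ as above form the set
\[H-\Big(\sum_{j\in N}(H-H_j)+\sum_{j,j',j''\in N\text{ distinct}}h(j,j')\cap h(j,j'')\Big),\]
and the intersection of two sets $a,b$ is $a-(a-b)$.

For $S\subseteq J$ with $1\leq|S|\leq 3$, put
\[c_S=x_S-1,\qquad N_S=\{j\notin S: c_S\not\subseteq c_Sx_j\}.\]
Call $S$ \emph{accepted} if $N_S$ is certified and $c_S\subseteq c_Sx_jx_{j'}$ for all distinct $j,j'\in N_S$. Let $\rho_r$ be the sum of all $c_S$ with $S$ accepted, plus the test ``$1\preceq x_j$ for all $j$''. This is definable, since addition is idempotent.

The point $\iota$ belongs to $x_J$ exactly when it belongs to every $x_j$, so $\rho_r$ treats it correctly. If $S$ is accepted, then $J\setminus S$ splits into singletons and pairs $Q$ with $c_S\subseteq c_Sx_Q$. By monotonicity, $c_S\subseteq c_Sx_{J\setminus S}\subseteq x_J$. It remains to show that every $p\in x_J\cap\top$ lies in $c_S$ for some accepted $S$. Fix such a $p$, and note that all members of the family are then non-empty.

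Call a member $x_j$ \emph{inert} if $x_j\subseteq\Gamma$, \emph{neutral} if it contains $\iota$ or a vertex with label $0$, and \emph{odd} otherwise. For $c\subseteq\top$, the definition of $\circ$ gives:
\begin{itemize}
\item[(a)] $c\subseteq cx_j$ if $x_j$ is neutral;
\item[(b)] $c\subseteq cx_jx_{j'}$ if $x_j$ and $x_{j'}$ are odd;
\item[(c)] $c\cap\Gamma\subseteq cx_j$ if $x_j$ is not inert.
\end{itemize}

\noindent{\bf Case 1:} Some member is inert. If two are, let $S$ consist of their indices. Then $c_S=x_J=\{o\}$ and $N_S=\emptyset$. If only $x_j$ is inert, then $x_J=x_j$ when all other members equal $1$, and $x_J=x_j\cup\{o\}$ otherwise. So $x_J=c_S$ for some $S\ni j$ of size at most $2$, and $N_S=\emptyset$ by (c).

\smallskip
\noindent{\bf Case 2:} No member is inert, and members with two different indices contain conflicting vertices. Let $S$ consist of these indices. Then $c_S=\top$. Since $\top x_j=\top$ for every $j$, we have $N_S=\emptyset$.

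\smallskip
\noindent{\bf Case 3:} Neither of the above applies. We first find $S$, of size at most $3$, such that $p\in x_S$ and the number of odd members outside $S$ is even. Select points $p_j\in x_j$ whose product contains $p$.

If $p$ is a graph, then by Lemma~\ref{lem:points} it lies in the product of one or two selected points. Take their indices, and add the index of an odd member if needed. By (c), $p$ stays in the product.

If $p=(v,a)$, then no graph is selected, $v$ is the vertex of some $p_j$, and $a$ is the sum of the selected labels. Start with $S=\{j\}$. If the number of other odd members is odd, add one of them. If the number of other neutral members with selected label $1$ is odd, add one of those. The selected labels outside $S$ now sum to $0$, so $p\in x_S$.

We show that $S$ is accepted. By (a), $N_S$ contains only indices of odd members, so by (b) it suffices to show that $N_S$ is certified. Let $x_j$ be odd, with $j\notin S$. The vertices in $c_S$ come from members indexed by $S$, so they do not conflict with those in $x_j$. Together with (c), this shows that $c_S\subseteq c_Sx_j$ exactly when the labelled vertices of $c_S$ are closed under changing the label. This condition does not depend on $j$. Hence $N_S$ is empty or indexes all odd members outside $S$. In either case, its size is even.

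Suppose that $N_S\neq\emptyset$, and choose a vertex $v_j$ occurring in $x_j$ for each $j\in N_S$. There are at least two of these vertices, and they do not conflict. So they are distinct and lie in one block $V_i$ with $i\in A$. If $n_i\leq r$, then $|N_S|\leq r$ and we are done. Otherwise $|N_S|\leq 2i$, so a perfect matching $g$ on the $v_j$ belongs to $\Gamma_i$.

For distinct $j,j'\in N_S$, the product $x_jx_{j'}$ contains all graphs in $x_j$ and no vertex with label $1$. So $x_j-x_jx_{j'}$ is the set of labelled vertices of $x_j$. Thus $g\in h(j,j')$ exactly when $g$ has an edge between a vertex of $x_j$ and a vertex of $x_{j'}$, that is, when $\{v_j,v_{j'}\}\in g$. Hence $g$ certifies $N_S$.
\end{proof}

\begin{Lem}\label{lem:lower}
For every $\BRC$-sentence $\varphi$ and every $i\geq 1$, there is a number $q\geq 1$, independent of the block sizes, with the following property. If $n_i\geq 2q+1$ and $i\in A$, then $\varphi$ differs from the product on some family in $\K[A]$ of size $q$ or $q+1$.
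\end{Lem}

\begin{proof}
Let $O$ be the set of points outside $\{\iota\}\cup(V_i\times\mathbb Z_2)\cup\Gamma_i$. It contains $V_0\times\mathbb Z_2$. Hence $O\cdot\{g\}=\{g,o\}$ for $g\in\Gamma_i$, and $O\cdot O=O\cdot\{(v,a)\}=\top$ for $v\in V_i$. The sets that contain all or none of $O$ therefore form a subalgebra, in which $O$ acts as a single point. This subalgebra depends only on $i$ and $V_i$.

Its points can be coded by a tag from a fixed finite set together with a tuple of at most $2i$ vertices of $V_i$. Equality of points and the relation $p''\in p\circ p'$ are then expressed by formulas in the language of equality that depend only on $i$.

For non-empty $U\subseteq V_i$, consider the family $x_u=\{(u,1)\}$, $u\in U$. By induction on a $\BRC$-formula $\psi({\bf y})$, the statement ``$p$ belongs to the value of $\psi({\bf y})$'' is expressed in ordinary first-order logic over $(V_i,U)$, by formulas that depend only on $\psi$ and $i$. Atoms are immediate. The connectives $\vee$ and $\ominus$ become ``or'' and ``and not''. The connectives $\wedge$ and $\nabla$ use quantification over codes, and $\exists$ becomes quantification over $U$.

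So some first-order sentence, of quantifier rank at most $q$ for some $q\geq 1$, says that the value of $\varphi$ contains a vertex of $V_i$ with label $0$. The product of the family has this property exactly when $|U|$ is even. If $n_i\geq 2q+1$, the structures with $|U|=q$ and $|U|=q+1$ both have at least $q$ elements inside $U$ and at least $q$ outside. They therefore satisfy the same sentences of rank at most $q$, by the usual Ehrenfeucht--Fra\"iss\'e argument~\cite{Libkin}. Hence $\varphi$ is wrong on one of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nocriterion}}

Enumerate the $\BRC$-sentences in the symbol $T$ as $\varphi^1,\varphi^2,\ldots$. Choose each $n_i$ so large that Lemma~\ref{lem:lower} applies to $\varphi^1,\ldots,\varphi^i$. Let $\varepsilon_{k,i}$ be the first-order sentence saying that $\varphi^k$ differs from the product on some family of size at most $n_i$. Then
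\begin{equation}\label{eq:error}
\K[A]\models\varepsilon_{k,i}\qquad\text{whenever } i\in A\text{ and } i\geq k.
\end{equation}

Let $F$ be the semigroup of non-empty finite sets of positive integers under union. We use the idempotent ultrafilters of the Galvin--Glazer proof of Hindman's theorem~\cite[Chapter~5]{HS}. Precisely, there is an ultrafilter $\mathcal U$ on $F$ that contains $\{B:\min B\geq k\}$ for every $k$ and such that, for all $Z\subseteq F$,
\[Z\in\mathcal U\iff\{B:\{C:B\cup C\in Z\}\in\mathcal U\}\in\mathcal U.\]
For finite $A$, let $\LL[A]$ be the ultraproduct $\prod_{B\in F}\K[A\cup B]/\mathcal U$. By \L o\'s's theorem, $\LL[A]\in\mathcal P$ and, for every first-order sentence $\tau$,
\begin{equation}\label{eq:limit}
\LL[A]\models\tau\iff\{B:\LL[A\cup B]\models\tau\}\in\mathcal U.
\end{equation}

Every $\LL[A]$ eliminates division. Indeed, choose $r\geq 1$ with $n_i\leq r$ for all $i\in A$. For each $n$, Lemma~\ref{lem:upper} shows that $\rho_r$ defines the product of $n$ factors in $\K[A\cup B]$ whenever $\min B\geq n$. This is an identity, so it holds in $\LL[A]$.

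Now suppose that a condition~\eqref{eq:form} characterizes elimination of division within $\mathcal P$. Put
\[\sigma^*_{k,l}=\forall{\bf x}_k\,(\sigma_{k,1}\vee\cdots\vee\sigma_{k,l}).\]
For all $A$ and $k$, there is an $l$ with $\LL[A]\models\sigma^*_{k,l}$. Otherwise, by compactness, some elementary extension of $\LL[A]$ would contain a tuple that falsifies every $\sigma_{k,l}$. But that extension belongs to $\mathcal P$ and eliminates division by~\eqref{eq:general}.

We construct finite sets $A_k$ and sentences $\tau_k$ with $\LL[A_k]\models\tau_k$. Start with $A_0=\emptyset$ and a tautology $\tau_0$. At step $k\geq 1$, choose $l$ such that $\LL[A_{k-1}]\models\sigma^*_{k,l}$. By~\eqref{eq:limit}, there is a set $B$ with $i=\min B\geq k$ and
\[\LL[A_{k-1}\cup B]\models\tau_{k-1}\wedge\sigma^*_{k,l}.\]
Put $A_k=A_{k-1}\cup B$ and $\tau_k=\tau_{k-1}\wedge\sigma^*_{k,l}\wedge\varepsilon_{k,i}$. By~\eqref{eq:error}, every factor of the ultraproduct $\LL[A_k]$ satisfies $\varepsilon_{k,i}$. Hence $\LL[A_k]\models\tau_k$.

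By compactness, some $\K\in\mathcal P$ satisfies all the $\tau_k$. For each $k$ it satisfies some $\sigma^*_{k,l}$, so it satisfies~\eqref{eq:form}. For each $k$ it also satisfies some $\varepsilon_{k,i}$, so no sentence defines the product in $\K$. By Proposition~\ref{pro:product}, $\K$ does not eliminate division, which is a contradiction. \qed

\section{Concluding Remarks}

With division, Codd's Theorem needs neither an order nor positivity. Without division, it forces an identity $x^{m+1}=x^m$ on a semiring with monus, and we have determined when it holds under the distributive law for monus and in finite width. Theorem~\ref{thm:nocriterion} shows that some restriction of the class is necessary for criteria of this kind. Two questions remain open.
\begin{itemize}
\item Which distributive lattices with monus and of infinite width eliminate division? All Boolean algebras do. The free bounded distributive lattice $\mathrm{PosBool}[X]$ on infinitely many generators does not. There, monus only deletes monomials from irredundant normal forms, so the values of a fixed formula on families of generators have bounded degree.
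\item What is the complexity of deciding whether a finite semiring eliminates division? Corollary~\ref{cor:width} gives a polynomial-time test when $1+1=1$, and an exhaustive search otherwise.
\end{itemize}

\end{document}
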